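\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{I(\mathbb{R}^{d})}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Beyond the Arcsine Density:\\ Factorizations of Type $G$ Mappings\\ through Arbitrary Integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maejima, P\'erez-Abreu and Sato showed that the stochastic integral mapping $\mathcal G$ onto the generalized type $G$ distributions factors through the mapping $\Phi_{\cos}$ onto the type $A$ distributions. All integrands $f$ for which some iterate $\mathcal G^m$ factors through $\Phi_f$ are determined, with no regularity assumption. The least such $m$ lies between $\kappa$ and $\kappa+K\log^3(2+\kappa)$, where $\kappa$ is an explicit index computed from the modulus of $\int f(t)^s\dd t$, and the order $\log^3$ is shown to be best possible. The same holds for the iterates of $\Phi_{\cos}$ and of every mapping with a beta or gamma kernel. The integrands that occur as factors of the mappings $\Psi_{\alpha,\beta}$, $\alpha<0$, are also characterized. For every concave integrand one can take $m=1$.
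\end{abstract}
\maketitle

\section{Introduction}

Write $\I$ for the set of infinitely divisible laws on $\R^d$, and $\{X_t^{(\mu)}\}$ for a L\'evy process with law $\mu$ at time $1$. A square integrable function $f$ on a bounded interval $(0,T)$ defines the stochastic integral mapping
\[
\Phi_f(\mu)=\mathcal L\left(\int_0^Tf(t)\,\dd X_t^{(\mu)}\right),\qquad\mu\in\I,
\]
where $\mathcal L$ stands for the law. Let $\Phi_{\cos}$ and $\Psi_{-2,2}$ correspond to $\cos(\pi t/2)$ and $(-\log t)^{1/2}$ on $(0,1)$.

Maejima, P\'erez-Abreu and Sato \cite[Theorems 2.12, 3.2, 3.8]{MPS} proved that $\Phi_{\cos}$ is a bijection from $\I$ onto the class $A(\R^d)$ of type $A$ distributions, that $A(\R^d)$ contains the Jurek class $U(\R^d)$, and that the generalized type $G$ distributions form the class
\begin{equation}\label{source}
G(\R^d)=\Psi_{-2,2}(A(\R^d))=\mathcal G(\I),\qquad\mathcal G=\Psi_{-2,2}\circ\Phi_{\cos}.
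\end{equation}
In \cite{MPS13} they extended the underlying identity from the arcsine density to beta kernels. Other factorizations and inclusions of ranges appear in \cite{BNMS,Ju18,Sato10}, and the formal calculus of compositions is developed in \cite{BNRT,Ju18}. These factorizations come from explicit identities for particular kernels. We know of no earlier criterion for a general integrand.

This paper asks which functions $f$ can take the place of the cosine in \eqref{source}. We consider both $G(\R^d)$ and its nested subclasses $\mathcal G^m(\I)$, studied in \cite{MS}. We assume $f>0$, which loses nothing. Indeed, the zero set of $f$ is irrelevant, and $\Phi_{-f}$ has the same range as $\Phi_f$. If $f$ takes both signs on sets of positive measure, then no nonzero L\'evy measure on a half-line occurs in the range, so the range contains none of the classes considered here.

Section 2 reduces the question to the positivity of an inverse Mellin transform and proves a positivity theorem, which is the main tool. Its closest relatives are the theorems on positive coefficients of large powers of polynomials in De Angelis \cite{DA} and Bergweiler and Eremenko \cite{BE}. We use the saddle point method, as they do, together with a reflection argument of Michelen and Sahasrabudhe \cite{MiS} (see also Eremenko and Fryntov \cite{EF}).

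Section 3 contains the main results. Put $M_f(s)=\int_0^Tf(t)^s\dd t$ and
\[
\kappa=\sup_{x>-1,\ y\ne0}\ \frac{\log M_f(x)-\log|M_f(x+iy)|}{\log\Gamma(\frac{x+1}2)-\log|\Gamma(\frac{x+1+iy}2)|},
\]
with $\kappa=\infty$ unless $M_f$ is finite on $(-1,\infty)$. We prove that a factorization $\mathcal G^m=\Phi_h\circ\Phi_f$ exists for some $m$ and $h$ if and only if $\kappa<\infty$. The least such $m$ satisfies
\begin{equation}\label{intro}
\kappa\le m\le\kappa+K\log^3(2+\kappa)
\end{equation}
with an absolute constant $K$ (Theorem \ref{main}). One would like the error term to be bounded. This is false: the order $\log^3$ is attained (Theorem \ref{sharp}). Both results also hold with $\mathcal G$ replaced by $\Phi_{\cos}$ or by any mapping with a beta or gamma kernel.

We then give results that involve no iteration. Theorem \ref{psi} characterizes the integrands that are factors of some mapping $\Psi_{\alpha,\beta}$, $\alpha<0$, of Maejima and Nakahara \cite{MN}. Theorem \ref{concave} shows that concavity is the only property of the cosine needed for the results of \cite{MPS} quoted above. Theorem \ref{order} lists all inclusions between beta and gamma classes with a common exponent at the origin. For $m=1$ and a completely general $f$ we have only the moment criterion of Remark \ref{moment}.

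Section 4 gives examples, one of which answers the question in Remark 4.2 of \cite{MPS}.

\section{Dilation measures and their Mellin transforms}

\subsection{Definitions and factorizations}

\begin{defn}
A \emph{dilation measure} is a nonzero measure $\tau$ on $(0,\infty)$ with $\int u^2\tau(\dd u)<\infty$. Its Mellin transform and its Upsilon transformation are
\[
M_\tau(s)=\int u^s\tau(\dd u),\qquad\Upsilon_\tau(\nu)(B)=\int\nu(u^{-1}B)\,\tau(\dd u).
\]
The class $\Cl(\tau)$ consists of the laws in $\I$ whose L\'evy measure is $\Upsilon_\tau(\nu)$ for some L\'evy measure $\nu$.
\end{defn}

We write $\circledast$ for multiplicative convolution and $\tau^m$ for its powers. We say that $\tau$ \emph{divides} $\sigma$ if $\sigma=\eta\circledast\tau$ for a dilation measure $\eta$.

The finite dilation measures are the images of Lebesgue measure under the positive square integrable functions $f$ on bounded intervals. The mapping $\Phi_f$ depends only on this image $\tau$, because
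\begin{equation}\label{cum}
\log\widehat{\Phi_f(\mu)}(z)=\int\log\widehat\mu(uz)\,\tau(\dd u).
\end{equation}
We also denote it by $\Phi_\tau$. The formulas for the triplet of $\Phi_f(\mu)$ in \cite[Section 3.1]{MPS} give $\Phi_\tau(\I)=\Cl(\tau)$. Indeed, the L\'evy measure is transformed by $\Upsilon_\tau$, and the Gaussian covariance and the location can be prescribed because $M_\tau(2)$ and $M_\tau(1)$ are positive.

\begin{prop}\label{reduce}
For dilation measures $\sigma$ and $\tau$, we have $\Cl(\sigma)\subset\Cl(\tau)$ if and only if $\tau$ divides $\sigma$. If $\sigma=\eta\circledast\tau$ is finite, then so are $\eta$ and $\tau$, and
\[
\Phi_\sigma=\Phi_\eta\circ\Phi_\tau=\Phi_\tau\circ\Phi_\eta,\qquad\Cl(\sigma)=\Phi_\eta(\Cl(\tau)).
\]
If in addition $\Phi_\sigma$ is one-to-one, then so are $\Phi_\eta$ and $\Phi_\tau$.
\end{prop}

\begin{proof}
Assume the inclusion and fix a unit vector $e$. The L\'evy measure $\Upsilon_\sigma(\delta_e)$ equals some $\Upsilon_\tau(\nu)$. The complement of the half-line through $e$ is invariant under dilations, so $\nu$ is concentrated on this half-line. Viewed as a measure $\eta$ on $(0,\infty)$, it satisfies $\sigma=\eta\circledast\tau$, and $M_\eta(2)=M_\sigma(2)/M_\tau(2)<\infty$.

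Conversely, let $\sigma=\eta\circledast\tau$. Then $\Upsilon_\sigma(\nu)=\Upsilon_\tau(\Upsilon_\eta(\nu))$. If this is a L\'evy measure, so is $\Upsilon_\eta(\nu)$, since $1\wedge|ux|^2\ge(1\wedge u^2)(1\wedge|x|^2)$. The remaining assertions follow from $M_\sigma(0)=M_\eta(0)M_\tau(0)$ and \eqref{cum}.
\end{proof}

By a \emph{Laplace transform} we mean a function $\int_\R e^{-st}\rho(\dd t)$, finite for all $s>0$, where $\rho$ is a nonzero positive measure on the whole line. Suppose that $M_\sigma$ is finite on $(\alpha,\infty)$, where $\alpha<2$. By the substitution $u=e^{-t}$ and the uniqueness theorem, $\tau$ divides $\sigma$ if and only if $M_\tau$ is finite on $(\alpha,\infty)$ and
\begin{equation}\label{quot}
s\mapsto M_\sigma(\alpha+s)/M_\tau(\alpha+s)\quad\text{is a Laplace transform.}
\end{equation}
The factor $\eta$ is then unique. The following sufficient condition is standard; see \cite{KP} for its use with gamma functions.

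\begin{lem}\label{LK}
Let $R$ be a positive smooth function on $(0,\infty)$ such that $(\log R)''(s)=\int_0^\infty e^{-st}t\,w(t)\dd t$, where $0\le w(t)\le C(1+1/t)$. Then $R$ is a Laplace transform.
\end{lem}

\begin{proof}
For some real $b$,
\[
\log\frac{R(s)}{R(1)}=b(s-1)+\int_0^\infty\big(e^{-(s-1)t}-1+(s-1)t\big)\frac{e^{-t}w(t)}t\,\dd t.
\]
Hence $R(s)=R(1)\mathrm E[e^{-(s-1)Y}]$ for $s>0$, where $Y$ is infinitely divisible with L\'evy density $e^{-t}w(t)/t$ on $(0,\infty)$.
\end{proof}

\subsection{Beta and gamma kernels}

For $\alpha<2$, $0<p\le\infty$ and $q>0$, let
\[
\tau_{\alpha,p,q}(\dd u)=
\begin{cases}
c\,u^{-\alpha-1}(1-u^q)^{p-1}1_{(0,1)}(u)\,\dd u,&p<\infty,\\
c\,u^{-\alpha-1}e^{-u^q}\,\dd u,&p=\infty.
\end{cases}
\]
The constant $c>0$ affects neither the class nor divisibility. When $\alpha<0$ we choose it so that the total mass is $1$.

The kernels with $p<\infty$ are those of \cite{MPS13}. The kernel $\tau_{\alpha,\infty,\beta}$ defines, up to this normalization, the mapping $\Psi_{\alpha,\beta}$ of \cite{MN}. For $\alpha=-1$, the choices
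\[
(p,q)=(\tfrac12,2),\quad(1,1),\quad(\infty,2),\quad(\infty,1)
\]
give $A(\R^d)$, $U(\R^d)$, $G(\R^d)$ and the Goldie--Steutel--Bondesson class $B(\R^d)$. The first and third give the mappings $\Phi_{\cos}$ and $\mathcal G$. The powers of $\tau_{0,1,1}$ give the selfdecomposable laws and their nested subclasses.

Let $\sigma=\tau_{\alpha,p,q}$. For $\re s>0$, the function $M_\sigma(\alpha+s)$ is a constant multiple of $\Gamma(s/q)/\Gamma(p+s/q)$, where the denominator is omitted if $p=\infty$. Put $V(s)=\log M_\sigma(\alpha+s)$. The integral formula for $(\log\Gamma)''$ gives
\begin{equation}\label{V2}
V''(s)=\int_0^\infty e^{-st}t\,k_p(qt)\,\dd t,\qquad k_p(t)=\frac{1-e^{-pt}}{1-e^{-t}},
\end{equation}
where $e^{-pt}=0$ if $p=\infty$.

\begin{prop}\label{inj}
If $\alpha<0$, then $\Phi_\sigma$ is one-to-one.
\end{prop}

\begin{proof}
This is known, and we recall the argument. If $p=\infty$, then \eqref{cum} at the points $rz$, $r>0$, determines $\int_0^\infty\log\widehat\mu(uz)u^{-\alpha-1}e^{-u^q/r^q}\dd u$. The uniqueness theorem for Laplace integrals then determines $\widehat\mu$. If $p<\infty$, then $\sigma$ divides $\tau_{\alpha,\infty,q}$ by Lemma \ref{LK}, since $k_p\le k_\infty$. Proposition \ref{reduce} now applies.
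\end{proof}

For an analytic function $W$ that is real on the real axis, we write
\[
\Lambda_W(x+iy)=W(x)-\re W(x+iy).
\]
This is linear in $W$, and $\Lambda_W(x+iy)/y^2\to W''(x)/2$ as $y\to0$. From \eqref{V2},
\[
\Lambda_V(x+iy)=\int_0^\infty e^{-xt}(1-\cos yt)\,k_p(qt)\,\frac{\dd t}t.
\]
Let $\chi=1$ if $p=\infty$ and $\chi=0$ otherwise. Then $k_p(qt)$ lies between two positive multiples of $1+\chi/t$. If we put $y=xv$ and replace $k_p(qt)$ by $1$ or by $1/t$, the last integral becomes $\frac12\log(1+v^2)$ or $x\int_0^{|v|}\arctan r\,\dd r$, respectively. Therefore
\begin{equation}\label{size}
\Lambda_V(x+ixv)\asymp\log(1+v^2)+\chi x\min(v^2,|v|),\qquad x>0,\ v\in\R.
\end{equation}
In particular there is $a=a(\sigma)\in(0,1]$ such that, with $\omega(x)=1+\chi x$,
\begin{equation}\label{two}
a\,\omega(x)\log(1+v^2)\le\Lambda_V(x+ixv)\le a^{-1}\omega(x)\,v^2.
\end{equation}

\subsection{A local estimate}

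The inequality $\Lambda_F\ge0$ forces the second derivative of $F$ to control the higher ones. The reflection in the next proof is taken from \cite{MiS,EF}, and the last step is Rogosinski's estimate for typically real functions.

\begin{lem}\label{local}
There are absolute constants $C_0,c_0>0$ with the following property. Let $F$ be analytic near the square $Q=\{|\re z|\le\frac12,\ |\im z|\le\frac12\}$ and real on the real axis. Suppose that $0\le\Lambda_F\le N$ on $Q$.

\noindent\textup{(i)} For $|z|\le\frac15$ we have $|F''(z)|\le C_0N$.

\noindent\textup{(ii)} If $N\ge2$ and $\ell=c_0/\log N$, then for $|z|\le\ell/2$,
\[
\big|F(z)-F(0)-F'(0)z-\tfrac12F''(0)z^2\big|\le2(F''(0)+1)|z|^3/\ell.
\]
\end{lem}

\begin{proof}
We may assume that $F(0)=F'(0)=0$. Put $u(x,y)=\re F(x+iy)$. Since $\Lambda_F\ge0$, the function $F$ is convex on $[-\frac12,\frac12]$, and hence nonnegative there. The mean value property on $|z|=\frac12$ gives
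\[
N\ge\frac1{2\pi}\int_0^{2\pi}F(\tfrac12\cos\theta)\,\dd\theta\ge\tfrac13\big(F(\tfrac14)+F(-\tfrac14)\big).
\]
Thus $-N\le u\le3N$ on $|z|\le\frac14$. By the Schwarz integral formula, $|F'|$ and $|F''|$ are at most $C_0N$ on $|z|\le\frac15$. This proves (i).

Let $0<h\le\frac1{16}$. On the rectangle $|x|\le\frac18$, $0\le y\le h$, consider the harmonic function
\[
u(x,y)-u(x,2h-y)+2C_0Nh\cos\frac{\pi y}{2h}\cdot\frac{\cosh(\pi x/(2h))}{\cosh(\pi/(16h))}.
\]
It vanishes on the top side. It is nonnegative on the bottom side because $\Lambda_F\ge0$. It is nonnegative on the vertical sides because $|u_y|\le C_0N$ and $h\cos(\pi y/(2h))\ge h-y$. Hence it is nonnegative throughout. Divide it by $h-y$, let $y\uparrow h$, and use $u_y=-\im F'$. The result is
\[
\im F'(x+ih)\ge-\pi C_0Ne^{-\pi/(32h)},\qquad|x|\le\tfrac1{16}.
\]
If $c_0$ is small enough, then $\ell\le\frac1{16}$ and the right-hand side is at least $-h$ for all $h\le\ell$.

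Thus $g(z)=F'(z)+z=\sum_{n\ge1}a_nz^n$ has real coefficients, and $\im g\ge0$ on the upper half of the disc $|z|\le\ell$. We have
\[
a_n\ell^n=\frac2\pi\int_0^\pi\im g(\ell e^{i\theta})\sin n\theta\,\dd\theta
\]
and $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$. Hence $|a_n|\le na_1\ell^{1-n}$, where $a_1=F''(0)+1$. The expression to be estimated in (ii) is $\sum_{n\ge2}a_nz^{n+1}/(n+1)$, and summing a geometric series finishes the proof.
\end{proof}

\subsection{A positivity theorem}

If $e^W$ is a Laplace transform, then $\Lambda_W\ge0$. The next theorem is a converse, up to a small power of $e^V$.

\begin{thm}\label{pos}
Let $\sigma=\tau_{\alpha,p,q}$. There is $K_1=K_1(\sigma)$ with the following property. Let $W$ be analytic on $\re s>0$ and real on $(0,\infty)$, and suppose that
\[
0\le\Lambda_W\le N\Lambda_V\quad\text{on }\re s>0,
\]
where $N\ge2$. Then $e^{W+kV}$ is a Laplace transform for every real $k\ge K_1\log^3N$.
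\end{thm}

\begin{proof}
Constants denoted by $C$ depend only on $\sigma$. Take $K_1$ so large that $ak\ge2$, and put $\Theta=W+kV$. By \eqref{two},
\[
|e^{\Theta(x+ixv)}|\le e^{\Theta(x)}(1+v^2)^{-2}.
\]
Hence
\[
\rho(t)=\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}e^{\Theta(s)+st}\,\dd s
\]
is real, continuous and independent of $x>0$, and
\begin{equation}\label{rho}
|\rho(t)|\le x\,e^{\Theta(x)+xt}\qquad\text{for all }x>0.
\end{equation}
Using \eqref{rho} with $x$ on either side of a given $s>0$, we see that $e^{-st}\rho(t)$ is integrable. Fourier inversion gives $\int e^{-st}\rho(t)\dd t=e^{\Theta(s)}$. It remains to show that $\rho\ge0$.

By \eqref{two}, $\Theta''(x)\ge2ak/x^2$. So $-\Theta'$ decreases on $(0,\infty)$ from $+\infty$ to a limit $t_0\ge-\infty$. If $t<t_0$, then $\Theta'+t\le t-t_0<0$, and letting $x\to\infty$ in \eqref{rho} gives $\rho(t)=0$.

Let $t>t_0$ and choose $x$ with $\Theta'(x)=-t$. Put
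\[
n=k\omega(x),\qquad F(z)=\frac{\Theta(x+xz)}n,\qquad S=F''(0),
\]
and $E(v)=F(iv)-F(0)-ivF'(0)$. Then $\rho(t)$ is a positive multiple of
\[
J=\sqrt{nS}\int_\R e^{nE(v)}\,\dd v.
\]
From \eqref{two} and $(N+k)/k\le2N$ we obtain
\[
0\le\Lambda_F\le\frac{3N}a\ \text{ on }Q,\qquad 2a\le S\le\frac{4N}a,\qquad\re E(v)\le-a\log(1+v^2).
\]
Apply Lemma \ref{local}(ii) with $\ell=c_0/\log(3N/a)$. Since $S\ge2a$, there is $\varepsilon=\varepsilon(\sigma)\in(0,\frac12]$ such that
\[
|E(v)+\tfrac12Sv^2|\le CS|v|^3/\ell\le\tfrac14Sv^2,\qquad|v|\le\varepsilon\ell.
\]
For these $v$, the inequality $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$ gives
\[
|e^{nE(v)}-e^{-nSv^2/2}|\le CnS\ell^{-1}|v|^3e^{-nSv^2/4}.
\]
Therefore the part of $J$ over $|v|\le\varepsilon\ell$ differs from $\sqrt{2\pi}$ by at most $C/(\ell\sqrt{nS})$; this bound also covers the omitted Gaussian tail. For $|v|>\varepsilon\ell$ we use
\[
|e^{nE(v)}|\le(1+v^2)^{-1}(1+\varepsilon^2\ell^2)^{-an/2}.
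\]
Writing $\xi=n\ell^2$, we arrive at
\[
|J-\sqrt{2\pi}|\le C\xi^{-1/2}+C\ell^{-1}\sqrt{N\xi}\,e^{-\xi/C}.
\]
Here $\xi\ge C^{-1}K_1\log N$ and $\ell^{-1}\sqrt N\le CN$. So the right-hand side is less than $1$ once $K_1$ exceeds a constant depending only on $\sigma$. Then $J>0$, and hence $\rho(t)>0$.
\end{proof}

\section{Factorizations of stochastic integral mappings}

\subsection{Arbitrary integrands}

Fix $\sigma=\tau_{\alpha,p,q}$. For a dilation measure $\tau$ with $M_\tau(\re s)<\infty$, put
\[
D_\tau(s)=\log\frac{M_\tau(\re s)}{|M_\tau(s)|}\in[0,\infty].
\]
Thus $D_\sigma(\alpha+s)=\Lambda_V(s)$.

\begin{defn}
If $M_\tau$ is finite on $(\alpha,\infty)$, let
\[
\kappa_\sigma(\tau)=\sup\{D_\tau(s)/D_\sigma(s)\colon\re s>\alpha,\ \im s\ne0\}.
\]
Otherwise let $\kappa_\sigma(\tau)=\infty$. Let $m_\sigma(\tau)$ be the least integer $m\ge1$ with $\Cl(\sigma^m)\subset\Cl(\tau)$, or $\infty$ if there is none.
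\end{defn}

\begin{thm}\label{main}
There is $K=K(\sigma)$ such that, for every $d\ge1$ and every dilation measure $\tau$,
\[
\kappa_\sigma(\tau)\le m_\sigma(\tau)\le\kappa_\sigma(\tau)+K\log^3(2+\kappa_\sigma(\tau)).
\]
Suppose that $\alpha<0$ and that $m\ge m_\sigma(\tau)$ is an integer. Then $\tau$ is finite, and there is a unique finite dilation measure $\eta$ with
\[
\Phi_\sigma^m=\Phi_\eta\circ\Phi_\tau=\Phi_\tau\circ\Phi_\eta.
\]
Both $\Phi_\tau$ and $\Phi_\eta$ are one-to-one, and $\Phi_\eta$ maps $\Phi_\tau(\I)$ onto $\Phi_\sigma^m(\I)$.
\end{thm}

\begin{proof}
If $\Cl(\sigma^m)\subset\Cl(\tau)$, then $\sigma^m=\eta\circledast\tau$ by Proposition \ref{reduce}. So $M_\eta$ and $M_\tau$ are finite on $(\alpha,\infty)$, and $mD_\sigma=D_\eta+D_\tau\ge D_\tau$. This is the lower bound.

Suppose that $\kappa=\kappa_\sigma(\tau)<\infty$. Then $M_\tau$ has no zeros in $\re s>\alpha$. The function
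\[
W(s)=\kappa V(s)-\log M_\tau(\alpha+s)
\]
is analytic on $\re s>0$ and satisfies $0\le\Lambda_W\le\kappa\Lambda_V$. Let $m$ be the least integer with $m\ge\kappa+K_1\log^3(2+\kappa)$. By Theorem \ref{pos},
\[
M_\sigma(\alpha+s)^m/M_\tau(\alpha+s)=e^{W(s)+(m-\kappa)V(s)}
\]
is a Laplace transform. So $\tau$ divides $\sigma^m$, and the upper bound follows.

The remaining assertions come from Propositions \ref{reduce} and \ref{inj}. For the uniqueness, apply the identity of mappings to a law with L\'evy measure $\delta_e$. This gives $\sigma^m=\eta\circledast\tau$, which determines $\eta$.
\end{proof}

Since $\kappa_\sigma(\tau^n)=n\kappa_\sigma(\tau)$, the index is the exact rate at which two sequences of nested classes are compared. When it is finite,
\[
m_\sigma(\tau^n)=n\kappa_\sigma(\tau)+O(\log^3n),\qquad n\to\infty.
\]
Finiteness of the index has a simpler form.

\begin{cor}\label{finite}
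We have $m_\sigma(\tau)<\infty$ if and only if $M_\tau$ is finite on $(\alpha,\infty)$ and, for some $C$,
\begin{equation}\label{crit}
D_\tau(\alpha+x+iy)\le C\big(\log(1+y^2/x^2)+\chi|y|\big),\qquad x>0,\ y\in\R.
\end{equation}
In particular, $\mathcal G^m=\Phi_h\circ\Phi_f$ for some $m$ and $h$ if and only if $M_f$ is finite on $(-1,\infty)$ and, for some $C$,
\[
|M_f(s)|\ge\Big(\frac{\re s+1}{|s+1|}\Big)^Ce^{-C|\im s|}M_f(\re s),\qquad\re s>-1.
\]
For $\Phi_{\cos}^m$ in place of $\mathcal G^m$, the exponential factor is omitted.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main} and \eqref{size}. Assume \eqref{crit} and write $y=xv$. For $|v|\ge\frac15$, \eqref{size} shows that $D_\tau/D_\sigma$ is bounded. For $|v|\le\frac15$, apply Lemma \ref{local}(i) to $F(z)=\log M_\tau(\alpha+x+xz)$, with $N$ a constant multiple of $\omega(x)$. It gives $D_\tau(\alpha+x+ixv)\le C'\omega(x)v^2$, and \eqref{two} again bounds the ratio. So $\kappa_\sigma(\tau)<\infty$.
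\end{proof}

\subsection{How big is the error term?}

\begin{thm}\label{sharp}
For each $\sigma=\tau_{\alpha,p,q}$ there are $K_2>0$ and dilation measures $\tau$, with $\kappa_\sigma(\tau)$ finite and arbitrarily large, such that
\[
m_\sigma(\tau)\ge\kappa_\sigma(\tau)+K_2\log^3\kappa_\sigma(\tau).
\]
If $\alpha<0$, they come from square integrable functions on bounded intervals.
\end{thm}

The construction uses a polynomial whose real part has a second, flatter maximum on the unit circle. For a real polynomial $w$, put $\lambda_w(\zeta)=w(|\zeta|)-\re w(\zeta)$.

\begin{lem}\label{poly}
There are a real polynomial $w$ and constants $c,C>0$ such that $\lambda_w\ge0$ on $\mathbb C$ and
\[
\lambda_w(e^{i\theta})\ge c\theta^2,\qquad\lambda_w(-e^{i\theta})\le C\theta^4,\qquad|\theta|\le\pi/2.
\]
\end{lem}

\begin{proof}
Write $\zeta=re^{i\theta}$ with $|\theta|\le\pi$, and let
\[
w_0(\zeta)=\zeta^2+g(\zeta),\qquad g(\zeta)=\tfrac1{40}\,\zeta(1-\zeta^2)^2(19+\zeta^{20}).
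\]
We have $|1-\zeta^2|^2=(1-r^2)^2+4r^2\sin^2\theta$. Hence $|g(\zeta)|\le g(r)+2r^2\sin^2\theta$ for $r\le1$. Since $r^2-\re\zeta^2=2r^2\sin^2\theta$, it follows that $\lambda_{w_0}\ge0$ for $r\le1$.

On the unit circle,
\[
\lambda_{w_0}(e^{i\theta})=2\sin^2\theta\,\big(1+\tfrac{19}{20}\cos3\theta+\tfrac1{20}\cos23\theta\big),
\]
which vanishes only at $\zeta=\pm1$. Near these two points,
\begin{align*}
w_0(e^z)&=1+2z+4z^2+O(z^3),\\
w_0(-e^z)&=1+2z-\tfrac{20}3z^3-35z^4+O(z^5).
\end{align*}
So $\lambda_{w_0}(\zeta)=(4+o(1))\theta^2$ as $\zeta\to1$, and
\begin{equation}\label{flat}
\lambda_{w_0}(-e^{x+iy})=4x^2-20xy^2+35y^4+o(x^2+y^4)
\end{equation}
as $x,y\to0$. The quadratic form in $(x,y^2)$ is positive definite. By compactness there are $c_1>0$ and $\delta\in(0,\frac14)$ such that
\begin{equation}\label{ann}
\lambda_{w_0}(\zeta)\ge c_1\theta^2|1+\zeta|^4,\qquad|r-1|\le3\delta.
\end{equation}

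To deal with larger $r$, we take $w=w_0+P$, where
\[
P(\zeta)=(1-\zeta)^2\Big(\frac{1+\zeta}{2+2\delta}\Big)^j
\]
and $j$ is a large integer.

First let $|r-1|\ge\delta$, and put $\gamma=4r\sin^2(\theta/2)/(1+r)^2\in[0,1]$. For $j\ge2(1+2/\delta)^2+2$,
\[
|P(\zeta)|=P(r)\Big(1+\frac{(1+r)^2}{(1-r)^2}\gamma\Big)(1-\gamma)^{j/2}\le(1-\gamma)P(r).
\]
So $\lambda_P\ge\gamma P(r)\ge0$. This gives $\lambda_w\ge0$ for $r\le1-\delta$ and for $1+\delta\le r\le1+3\delta$. For $r\ge1+3\delta$ we have $\gamma\ge\theta^2/(\pi^2r)$ and $|\lambda_{w_0}|\le C\theta^2r^{25}$, while $P(r)/r^{26}\to\infty$ uniformly as $j\to\infty$. So $\lambda_w\ge0$ there as well when $j$ is large.

Now let $|r-1|\le\delta$. Here $P'$, $P''$ and $P(\zeta)/(1+\zeta)^4$ tend to $0$ uniformly as $j\to\infty$. Taylor's formula in $\theta$ and the inequality $\lambda_P\ge-|P|$ give
\[
\lambda_P\ge-o(1)\min(\theta^2,|1+\zeta|^4)\ge-o(1)\,\theta^2|1+\zeta|^4,
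\]
because $\max(\theta^2,|1+\zeta|^4)\ge1$. By \eqref{ann}, $\lambda_w\ge\frac12c_1\theta^2|1+\zeta|^4$ on this annulus for large $j$. This proves $\lambda_w\ge0$ and the first estimate. The second follows from \eqref{flat}, since $P(1)=0$ and $P$ has a zero of order $j\ge4$ at $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Constants $C$ depend only on $\sigma$ and on the polynomial $w$ of Lemma \ref{poly}. For large $L$ let
\[
W(s)=e^Lw\big(e^{L(1-s)}\big).
\]
Then $\Lambda_W\ge0$. For all $t,x>0$ we have $e^{-tx}(1-\cos txv)\le2\min(1,v^2)$. Apply this to each term of $w$ and use \eqref{two}. We find an integer $N$ with $e^L\le N\le e^{CL}$ and $\Lambda_W\le N\Lambda_V$.

For large $L$, Theorem \ref{pos} applies to $NV-W$ with $k=N$. So there is a dilation measure $\tau$ with
\[
M_\tau(\alpha+s)=e^{2NV(s)-W(s)},\qquad\re s>0.
\]
It is finite if $\alpha<0$. Since $\Lambda_W\ge0$ and $\Lambda_W(1+2\pi i/L)=0$, we have $\kappa_\sigma(\tau)=2N$.

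Put $k=m_\sigma(\tau)-2N$, which is finite and nonnegative by Theorem \ref{main}. By \eqref{quot}, $e^{W+kV}$ is a Laplace transform. Therefore
\[
\varphi(y)=\exp\big(-2e^L\lambda_w(e^{-iLy})-2k\Lambda_V(1+iy)\big)
\]
is the squared modulus of a characteristic function, and so is itself a characteristic function. The function $\Delta(y)=(1-2L|y|/\pi)_+$ has a nonnegative Fourier transform. Hence
\[
\int\varphi(y+\pi/L)\Delta(y)\,\dd y\le\int\varphi(y)\Delta(y)\,\dd y.
\]
By the first estimate of Lemma \ref{poly}, the right-hand side is at most $CL^{-1}e^{-L/2}$. On the left we keep only $|y|\le L^{-1}e^{-L/4}$. The second estimate and \eqref{two} give the lower bound $C^{-1}L^{-1}e^{-L/4}e^{-Ck/L^2}$. Thus $k\ge L^3/C$ for large $L$. Since $\log\kappa_\sigma(\tau)\le CL$, the theorem follows.
\end{proof}

\subsection{The factors of the mappings $\Psi_{\alpha,\beta}$}

Identity \eqref{source} says that $\Phi_{\cos}$ is a factor of $\Psi_{-1,2}$. If the two parameters are left free, all integrands with this property can be described.

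\begin{thm}\label{psi}
For a positive square integrable function $f$ on a bounded interval, the following are equivalent.

\noindent\textup{(a)} $\Psi_{\alpha,\beta}=\Phi_h\circ\Phi_f$ for some $\alpha<0$, $\beta>0$ and some positive square integrable $h$ on a bounded interval.

\noindent\textup{(b)} There are $\varepsilon,C>0$ such that $M_f$ is finite on $(-\varepsilon,\infty)$ and
\[
|M_f(x+iy)|\ge e^{-C|y|}M_f(x),\qquad x>-\varepsilon,\ y\in\R.
\]
Under \textup{(b)}, statement \textup{(a)} holds for each $\alpha\in(-\varepsilon,0)$ and all sufficiently small $\beta$, and $\Phi_f$ and $\Phi_h$ are one-to-one.
\end{thm}

\begin{proof}
Let $\tau$ be the dilation measure of $f$.

(a) $\Rightarrow$ (b): The measure $\tau$ divides $\sigma=\tau_{\alpha,\infty,\beta}$, so $D_\tau\le D_\sigma$. By \eqref{size} and $\log(1+v^2)\le|v|$, we have $D_\sigma(x+iy)\le C|y|$ for $x>\alpha/2$.

(b) $\Rightarrow$ (a): Let $\sigma=\tau_{-\varepsilon,\infty,1}$. By Corollary \ref{finite}, $\tau$ divides some $\sigma^m$. Fix $\alpha\in(-\varepsilon,0)$. By \eqref{V2} and Lemma \ref{LK}, $\sigma^m$ divides $\tau_{\alpha,\infty,\beta}$ provided that
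\[
k_\infty(\beta t)\ge m\,e^{-(\alpha+\varepsilon)t}k_\infty(t),\qquad t>0.
\]
This holds for small $\beta$, because $k_\infty(\beta t)\ge1/(\beta t)$ and $te^{-(\alpha+\varepsilon)t}k_\infty(t)$ is bounded. Now use Propositions \ref{reduce} and \ref{inj}.
\end{proof}

\subsection{When is one step enough?}

We give two families in which no iteration is needed. Each contains the pair $A(\R^d)$, $G(\R^d)$. The first rests on the classical fact that the reciprocal of a nonzero Bernstein function is completely monotone; see \cite[Chapter 3]{SSV}.

\begin{thm}\label{concave}
Let $f$ be positive and concave on a bounded interval. Then $\Phi_f$ is one-to-one and $U(\R^d)\subset\Phi_f(\I)$. Moreover, there is a one-to-one mapping $\Phi_h$ with $\mathcal G=\Phi_h\circ\Phi_f$, so that
\[
G(\R^d)=\Phi_h(\Phi_f(\I)).
\]
\end{thm}

\begin{proof}
We may assume that $\sup f=1$. The region under the graph of $f$ is convex, so the length of $\{f>u\}$ is a concave function of $u\in[0,1)$. Hence the dilation measure of $f$ is $b\delta_1+g(u)1_{(0,1)}(u)\dd u$, with $b\ge0$ and $g$ nondecreasing and integrable. Then
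\[
sM_f(s-1)=bs+s\int_0^\infty e^{-st}g(e^{-t})\,\dd t,\qquad s>0.
\]
This is a Bernstein function, because $g(e^{-t})$ is nonincreasing in $t$ and integrable near $0$. Its reciprocal is therefore a Laplace transform. By \eqref{quot}, the dilation measure of $f$ divides the uniform law $\tau_{-1,1,1}$. The uniform law divides $\tau_{-1,\infty,2}$ by Lemma \ref{LK}, since $k_1=1\le k_\infty$. Propositions \ref{reduce} and \ref{inj} complete the proof.
\end{proof}

In the next theorem, sufficiency for $q=q'$ is the classical beta--gamma algebra. The case $p=p'=\infty$ is the known factorization through one-sided stable laws; see \cite{Ja,Sal}.

\begin{thm}\label{order}
Let $\alpha<2$, $0<p,p'\le\infty$ and $q,q'>0$. Then $\Cl(\tau_{\alpha,p',q'})\subset\Cl(\tau_{\alpha,p,q})$ if and only if
\begin{equation}\label{cond}
p\le p'\qquad\text{and}\qquad\min(q',pq)\le\min(q,p'q').
\end{equation}
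If this holds and $\alpha<0$, the smaller class is the image of the larger one under a one-to-one stochastic integral mapping.
\end{thm}

\begin{proof}
By \eqref{quot}, the inclusion means that
\[
R(s)=\frac{\Gamma(1+s/q')\,\Gamma(p+s/q)}{\Gamma(1+s/q)\,\Gamma(p'+s/q')}
\]
is a Laplace transform. Factors with an infinite parameter are omitted.

Suppose that it is one. Then $\log R$ is convex. If $p'<p<\infty$, Stirling's formula gives $\log R(s)\sim(p-p')\log s$ as $s\to\infty$. If $p'<p=\infty$, it gives $s^{-1}\log R(s)\to-\infty$. Both contradict convexity, so $p\le p'$.

Next, $R$ is analytic on $\re s>-\min(q',pq)$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wi}, the Laplace integral of a positive measure is singular at its abscissa of convergence. So the integral representing $R$ converges, and $R$ is positive, for all real $s>-\min(q',pq)$. If the second condition in \eqref{cond} failed, $R$ would vanish at the point $-\min(q,p'q')$ of this interval.

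Conversely, assume \eqref{cond}. By Lemma \ref{LK} it suffices to show that $k_{p'}(q't)\ge k_p(qt)$. The function $k_p(t)$ increases with $p$. It is nondecreasing in $t$ for $p\le1$ and nonincreasing for $p\ge1$, because
\[
t(\log k_p)'(t)=\frac{pt}{e^{pt}-1}-\frac t{e^t-1}
\]
and $t/(e^t-1)$ is decreasing. There are three cases.

If $p\le1\le p'$, then $k_{p'}\ge1\ge k_p$.

If $p>1$, then \eqref{cond} forces $q'\le q$, and $k_{p'}(q't)\ge k_p(q't)\ge k_p(qt)$.

If $p'<1$, then \eqref{cond} forces $pq\le p'q'$. For $q'\ge q$ the same two inequalities hold. For $q'<q$, the numerator of $k_{p'}(q't)$ is at least that of $k_p(qt)$, and its denominator is smaller.

The last assertion follows from Propositions \ref{reduce} and \ref{inj}.
\end{proof}

\begin{rem}\label{moment}
For a general $f$ there is an exact but less explicit test. We have $G(\R^d)\subset\Phi_f(\I)$ if and only if all $M_f(2n)$ are finite and $\Gamma(n+\frac12)/M_f(2n)$, $n\ge0$, is a Stieltjes moment sequence. Necessity follows from \eqref{quot}. For sufficiency, take the multiplicative convolution of a representing measure with the dilation measure of $f^2$. It has moments $\Gamma(n+\frac12)$, so it equals $u^{-1/2}e^{-u}\dd u$, which is determined by its moments. Taking images under the square root gives the factorization.
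\end{rem}

\section{Examples}

The first example shows that the lower bound in Theorem \ref{main} is attained for arbitrarily large values of the index.

\begin{ex}
Let $\sigma=\tau_{-1,1/2,2}$ be the arcsine law, $\tau$ the uniform law on $(0,1)$, and $\mathcal U=\Phi_\tau$. Then
\[
\Phi_{\cos}^m(\I)\subset\mathcal U^n(\I)\quad\text{if and only if}\quad m\ge2n.
\]
\end{ex}

Indeed, $k_{1/2}(2t)=1/(1+e^{-t})\ge\frac12$, so $m_\sigma(\tau^n)\le2n$ by Lemma \ref{LK}. As $y\to\infty$ we have $D_\sigma(iy)\sim\frac12\log y$ and $D_\tau(iy)\sim\log y$. Hence $\kappa_\sigma(\tau^n)\ge2n$.

\medskip
The next integrand is neither continuous nor concave.

\begin{ex}
Let $0<b<1$ and $T>0$. Let $f=1$ on $(0,1)$ and $f=b$ on $[1,1+T)$. If $T\le b$, then $\Phi_f(\I)$ contains $U(\R^d)$. If $T>b$, it contains no class $\mathcal G^m(\I)$. The mapping $\Phi_f$ is a factor of some $\Psi_{\alpha,\beta}$ with $\alpha<0$ if and only if $T<1$.
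\end{ex}

Here $M_f(s)=1+Tb^s$, whose zeros lie on the line $\re s=\log T/\log(1/b)$. For $T\le b$, the function $1/(sM_f(s-1))$ is the Laplace transform of the nonnegative function $\sum_{0\le n\le t/\log(1/b)}(-T/b)^n$. For $T>b$ the zeros lie in $\re s>-1$, so the index $\kappa$ in \eqref{intro} is infinite. The last claim follows from Theorem \ref{psi}, since $M_f'/M_f$ is bounded on every closed half-plane to the right of the zeros.

\medskip
Remark 4.2 of \cite{MPS} asks which measures are sent by the arcsine transformation $\mathcal A_1$ to L\'evy measures of laws in $B(\R^d)$. Recall from \cite{MPS} that $\mathcal A_1(\nu)=\Upsilon_\sigma(\nu^{(1/2)})$, where $\sigma$ is the arcsine law and $\nu^{(1/2)}$ is the image of $\nu$ under $x\mapsto|x|^{-1/2}x$.

\begin{ex}
Let $\eta(\dd u)=uK_0(u)\dd u$, where $K_0$ is the modified Bessel function. Then $B(\R^d)=\Phi_\eta(A(\R^d))$. Moreover, $\mathcal A_1(\nu)$ is the L\'evy measure of a law in $B(\R^d)$ if and only if $\nu^{(1/2)}=\Upsilon_\eta(\rho)$ for some L\'evy measure $\rho$.
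\end{ex}

A factor exists by Theorem \ref{order}, and we identify it by its Mellin transform. Formula 6.561.16 of \cite{GR} gives $M_\eta(s)=2^s\Gamma(1+s/2)^2$. By the duplication formula,
\[
M_\eta(s)M_\sigma(s)=2^s\Gamma(1+\tfrac s2)^2\,\frac{\Gamma(\frac{s+1}2)}{\sqrt\pi\,\Gamma(1+\frac s2)}=\Gamma(s+1).
\]
Thus $\eta\circledast\sigma=\tau_{-1,\infty,1}$, which proves the first claim. The second follows because $\Upsilon_\sigma$ is one-to-one on L\'evy measures \cite[Theorem 2.9]{MPS}.

\end{document}
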